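\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ov}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ex}[thm]{Example}

\title{Conics on Hyperbolic Quadrics and Maximal Partial Ovoids and
Spreads of Linear Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider unions of conics on a hyperbolic quadric over a finite field
of characteristic two. A linear relation among conics with a common
nucleus can force almost every tangent hyperplane to meet one of them in
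a rational point. Combining three such relations, we construct a maximal
partial ovoid of $Q^+(7,q)$ with exactly $21q-19$ points whenever $q$ is a
power of $4$. We obtain maximal partial spreads of the same size in
$Q^+(7,q)$, $Q(6,q)$ and $W(5,q)$. For these $q$ the smallest size is
therefore of order $q$ in all four problems.
\end{abstract}

\noindent{\bf Keywords:} polar spaces, partial ovoids, partial spreads,
conics

\noindent{\bf 2020 Mathematics Subject Classification:} Primary 51E23;
Secondary 51A50, 51E20

\section{Introduction}

Let $\mathcal P$ be a classical polar space over the field with $q$
elements. A {\em partial ovoid} of $\mathcal P$ is a set of pairwise
non-orthogonal points, and a {\em partial spread} is a set of pairwise
disjoint subspaces of $\mathcal P$ of the largest dimension. Either is
{\em maximal} if it cannot be enlarged. How small a maximal one can be is
a standard problem of finite geometry; see the survey \cite{dkm}. It has
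been approached by counting \cite{glynn}, \cite{dkms}, by explicit
construction \cite{kantor2}, and by character sums and random choices
\cite{gs}, \cite{sv}.

For partial ovoids of hyperbolic and elliptic quadrics even the order of
magnitude has remained open. On the Klein quadric $Q^+(5,q)$, Glynn
\cite{glynn} gives the lower bound $2q$, while G\'acs and Sz\H{o}nyi
\cite{gs} give examples of order $q\log q$. Schillewaert and Verstraete
\cite{sv} come within a polylogarithmic factor of the linear lower bound
in a wide class of generalized quadrangles, including $Q^-(5,q)$.

Our subject is the quadric $Q^+(7,q)$. For even $q$ its partial ovoids
are equivalent to the partial spreads of each of $Q^+(7,q)$, $Q(6,q)$ and
the symplectic space $W(5,q)$. The lower bound of \cite{dkms} is about
$2q$. The smallest explicit examples known to us are those of Kantor
\cite{kantor2}, whose size is quadratic in $q$. We know of no earlier
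family of linear size.

A nonsingular conic on a quadric is a partial ovoid with $q+1$ points.
For about half of the points $z$ of the quadric, the hyperplane $z^\perp$
meets the conic in rational points. If different conics behave
independently, each new one halves the set of points still available, and
some $\log q$ conics are needed. One is led to ask whether a bounded
number of conics can be so dependent that they leave no point available,
while still forming a partial ovoid.

Section~\ref{condT} introduces a condition $(T)$ that produces such a
dependence. In Section~\ref{ovoids} we attach conics to any family
satisfying $(T)$. Theorem~\ref{parity} and Corollary~\ref{codimtwo} show
that, after two points are removed from each conic, the available points
lie in finitely many subspaces of codimension two.

Section~\ref{construction} fits three families of seven conics together
so that no point survives all three. The outcome is Theorem~\ref{main}:
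{\em if $q$ is a power of $4$, then $Q^+(7,q)$ has a maximal partial ovoid
of size $21q-19$.} Corollary~\ref{order} deduces that the smallest size
has order exactly $q$, for partial ovoids and for the three kinds of
partial spread. We do not settle the problem for other $q$, and we do not
claim that the constant $21$ is best possible.

Two ingredients have precedents. The examples of \cite{gs} are built from
reguli, which are conics on the Klein quadric. That a bounded number of
conics can block all lines of a plane of even order was shown by Ill\'es,
Sz\H{o}nyi and Wettl \cite{isw}. The additional difficulty here is that
the blocking set may contain no two orthogonal points.

\medskip
\noindent{\bf Notation:} Throughout, $q$ is even, $F=\F_q$, and
$\tr:F\rightarrow\F_2$ is the absolute trace. Thus $\tr(c^2)=\tr(c)$, and
$\tau^2+\tau=c$ has a solution in $F$ if and only if $\tr(c)=0$. We let
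$L$ be an $F$-vector space of dimension $n$ with a nondegenerate symmetric
bilinear form $\ip{\,}{\,}$. The quadric $Q^+(2n+1,q)$ is defined on
$L\oplus L\oplus F\oplus F$ by
$$Q(x,y,u,v)=\ip{x}{y}+uv .$$
Its polar form is
$$\beta(z,z')=\ip{x}{y'}+\ip{x'}{y}+uv'+u'v ,$$
and $z,z'$ are {\em orthogonal} if $\beta(z,z')=0$. Points are denoted by
vectors representing them, and we set $e=(0,0,1,0)$ and $e'=(0,0,0,1)$. A
point of the quadric is {\em available} for a set $S$ if it is orthogonal
to no point of $S$. Every point is orthogonal to itself, so a partial
ovoid is maximal exactly when no point is available for it.

\section{Condition $(T)$}\label{condT}

On each of our conics, a linear form will restrict to a Laurent polynomial
with three terms. We first record when such a polynomial has no zero.

\begin{prop}\label{roots}
For $A,\gamma,C\in F$ the following are equivalent:
\begin{enumerate}
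\item $At+\gamma+Ct^{-1}\neq0$ for every $t\in F^*$.
\item Either exactly one of $A,\gamma,C$ is nonzero, or all three are
nonzero and $\tr(AC/\gamma^2)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
If all three coefficients vanish then every $t$ is a zero, and if exactly
one is nonzero there is no zero. If exactly two are nonzero then
$\gamma/A$, $C/\gamma$ or $\sqrt{C/A}$ is a zero, according to the case.
If all three are nonzero, the substitution $t=\gamma\tau/A$ turns the
equation into $\tau^2+\tau=AC/\gamma^2$. This has a solution, necessarily
nonzero, exactly when the right side has trace $0$.
\end{proof}

The trace is additive. So if several conics share the coefficient
$\gamma$, a linear relation among the products $AC$ controls the parity of
the number of conics that a hyperplane misses. Part (3) of the next
definition supplies the relation. Part (2) will keep points on different
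conics from being orthogonal.

\begin{defn}\label{defT}
A finite family $\B=(b_j,b_j^*)_{j\in J}$ of pairs of vectors of $L$ {\bf
satisfies condition $(T)$} if:
\begin{enumerate}
\item $\ip{b_j}{b_j^*}=1$ for all $j$.
\item For $j\neq l$, exactly one of $\ip{b_j}{b_l^*}$ and
$\ip{b_l}{b_j^*}$ is zero.
\item $\sum_{j\in J}\ip{x}{b_j^*}\ip{b_j}{y}=\ip{x}{y}$ for all
$x,y\in L$.
\end{enumerate}
\end{defn}

\begin{rem}
The letter stands for the tournament that (2) defines on $J$. A pair of
dual bases satisfies (1) and (3), but fails (2) once $n\geq2$.
\end{rem}

\begin{lemma}\label{size}
If $\B$ satisfies $(T)$, then $|J|\equiv n\pmod 2$.
\end{lemma}

\begin{proof}
By (3), the maps $x\mapsto\ip{x}{b_j^*}b_j$ sum to the identity of $L$. By
(1), each of them has trace $1$.
\end{proof}

\section{Results on Partial Ovoids}\label{ovoids}

Let $\B$ satisfy $(T)$ and let $s\in F^*$. For $j\in J$ and $t\in F^*$ put
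$$p_j(t)=(tb_j,\;t^{-1}b_j^*,\;s,\;s^{-1}) .$$
Then $Q(p_j(t))=1+1=0$. For fixed $j$ these points form a conic with
nucleus $(0,0,s,s^{-1})$, from which $(b_j,0,0,0)$ and $(0,b_j^*,0,0)$
have been removed. Define
$$\Ov(\B,s)=\{e,e'\}\cup\{p_j(t): j\in J,\ t\in F^*\} .$$
For $z=(x,y,u,v)$ we have
\begin{equation}\label{laurent}
\beta(p_j(t),z)=\ip{b_j}{y}\,t+(sv+s^{-1}u)+\ip{x}{b_j^*}\,t^{-1} .
\end{equation}

\begin{lemma}\label{onefamily}
$\Ov(\B,s)$ is a partial ovoid with $|J|(q-1)+2$ points.
\end{lemma}

\begin{proof}
We have $\beta(e,e')=1$, $\beta(p_j(t),e)=s^{-1}$ and
$\beta(p_j(t),e')=s$. With $\tau=t/t'$, equation (\ref{laurent}) gives
$$\beta(p_j(t),p_l(t'))=\ip{b_j}{b_l^*}\,\tau+\ip{b_l}{b_j^*}\,\tau^{-1}.$$
If $j\neq l$, exactly one of the two terms is nonzero. If $j=l$, the sum
is $\tau+\tau^{-1}$, which vanishes only for $t=t'$. The listed vectors
are thus pairwise non-orthogonal, and in particular they represent
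distinct points.
\end{proof}

\begin{thm}\label{parity}
Let $n$ be odd, let $\B$ satisfy $(T)$, and let $z=(x,y,u,v)$ be available
for $\Ov(\B,s)$. Then:
\begin{enumerate}
\item $x\neq0$ and $y\neq0$.
\item For each $j$, we have $\ip{b_j}{y}=0$ if and only if
$\ip{x}{b_j^*}=0$.
\item The number of $j$ with $\ip{b_j}{y}=0$ is odd.
\end{enumerate}
\end{thm}

\begin{proof}
As $z$ is orthogonal to neither $e$ nor $e'$, we have $uv\neq0$. Since
$Q(z)=0$, it follows that $\ip{x}{y}=uv\neq0$, which gives (1).

Write $A_j=\ip{b_j}{y}$, $C_j=\ip{x}{b_j^*}$ and $\gamma=sv+s^{-1}u$. By
(\ref{laurent}), each triple $(A_j,\gamma,C_j)$ satisfies the conditions
of Proposition~\ref{roots}. Condition $(T)$ gives
$$\sum_{j\in J}A_jC_j=\ip{x}{y}=uv\neq0 .$$
So $A_jC_j\neq0$ for some $j$, and Proposition~\ref{roots} applied to that
$j$ shows that $\gamma\neq0$. Applied to an arbitrary $j$, it now leaves
two possibilities: either $A_j=C_j=0$, or else $A_jC_j\neq0$ and
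$\tr(A_jC_j/\gamma^2)=1$. This proves (2).

Put $m=sv/\gamma$. Then $1+m=s^{-1}u/\gamma$, so
$$\sum_{j\in J}\tr(A_jC_j/\gamma^2)=\tr(uv/\gamma^2)=\tr(m+m^2)=0 .$$
The second possibility therefore occurs for an even number of $j$. By
Lemma~\ref{size} the number $|J|$ is odd, and (3) follows.
\end{proof}

\begin{cor}\label{codimtwo}
For odd $n$, every point available for $\Ov(\B,s)$ lies in one of the
$|J|$ subspaces of codimension two given by
$\ip{b_j}{y}=\ip{x}{b_j^*}=0$. \qed
\end{cor}

\begin{rem}\label{notenough}
Corollary~\ref{codimtwo} does not yet give a small maximal partial ovoid.
For $n=3$ each of these subspaces cuts out a Klein quadric, and a Klein
quadric contains partial ovoids with $q^2+1$ points. We therefore have no
linear bound for an arbitrary completion of $\Ov(\B,s)$.
\end{rem}

To remove the remaining points we use several families at once, with
different values of $s$. The following criterion lets us combine them.

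\begin{lemma}\label{twofamilies}
Suppose that $\F_4\subset F$. Let $\B=(b_j,b_j^*)$ and $\B'=(c_l,c_l^*)$
satisfy $(T)$, and assume that for all $j$ and $l$ either
$$\ip{b_j}{c_l^*}=\ip{c_l}{b_j^*}=0\qquad\mbox{or}\qquad
\ip{b_j}{c_l^*}\ip{c_l}{b_j^*}\in\F_4\setminus\F_2 .$$
Let $s,s'\in F^*$ be distinct, with $\tr\big(s'/(s+s')\big)=1$. Then
$\Ov(\B,s)\cup\Ov(\B',s')$ is a partial ovoid, and the two sets share only
$e$ and $e'$.
\end{lemma}

\begin{proof}
Write $p'_l(t')$ for the points attached to $(\B',s')$. By
Lemma~\ref{onefamily} it suffices to show that
$\beta(p_j(t),p'_l(t'))$ is never zero. With $\tau=t/t'$, this value is
$A\tau+\gamma+C\tau^{-1}$, where
$$A=\ip{b_j}{c_l^*},\qquad C=\ip{c_l}{b_j^*},\qquad
\gamma=\frac{(s+s')^2}{ss'}\neq0 .$$
If $A=C=0$ we are done. Otherwise $\theta=AC$ satisfies
$\theta^2+\theta=1$ and $\theta^4=\theta$. Put $m=s'/(s+s')$, so that
$\gamma^{-1}=m+m^2$. Since $\theta/\gamma^2$ is the square of
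$\theta^2/\gamma$,
\begin{align*}
\tr(\theta/\gamma^2)&=\tr(\theta^2m)+\tr(\theta^2m^2)\\
&=\tr(\theta^2m)+\tr(\theta m)=\tr(m)=1 .
\end{align*}
Proposition~\ref{roots} finishes the proof.
\end{proof}

\section{Construction of Maximal Partial Ovoids and Spreads}
\label{construction}

We now take $n=3$. The construction extends a classical ovoid over $\F_4$
to larger fields, so we describe that ovoid first.

\subsection{Work of Kantor}

A partial ovoid of $Q^+(7,q)$ has at most $q^3+1$ points, and is called an
{\em ovoid} when equality holds. Among the ovoids studied in
\cite{kantor1} is the Desarguesian ovoid, defined for even $q$. With
$L=\F_{q^3}$ and its trace form, it is
$$\{e'\}\cup\{(c,\;c^{q+q^2},\;1,\;c^{1+q+q^2}):c\in\F_{q^3}\} .$$

In \cite{kantor2}, Kantor finds smaller maximal partial ovoids and
transfers them to orthogonal and symplectic partial spreads. The smallest
come from ovoids of subspaces. The basic case is an elliptic quadric in a
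solid: it has $q^2+1$ points, and it is maximal because every hyperplane
meets it. We use the same transfer, in the matrix form of
Proposition~\ref{transfer}.

\subsection{Plan of the Construction}

\begin{hyp}\label{four}
Through Theorem~\ref{main}, $q$ is a power of $4$. Let $K=\F_{64}$, and
let $T(a)=a+a^4+a^{16}$ be the trace from $K$ to $\F_4$. We take
$L=K\otimes_{\F_4}F$, with the $F$-bilinear form extending
$\ip{a}{c}=T(ac)$. We regard $K$ as an $\F_4$-subspace of $L$ that spans
$L$ over $F$.
\end{hyp}

Choose $\zeta,\eta\in K^*$ of orders $7$ and $9$, and put
$\omega=\eta^3$. Then $K^*=\langle\eta\rangle\times\langle\zeta\rangle$
and $\F_4^*=\langle\omega\rangle$. Hence the elements
$$\eta^i\zeta^j,\qquad 0\leq i\leq2,\quad 0\leq j\leq6,$$
represent the $21$ points of the plane $K^*/\F_4^*=\PG(2,4)$. Grouping
them by $i$ gives the classical partition of this plane into three Fano
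subplanes. Set
$$\B_i=\big(\eta^i\zeta^j,\ \eta^{-i}\zeta^{-j}\big)_{0\leq j\leq6},
\qquad i=0,1,2 .$$

We check that each $\B_i$ satisfies $(T)$ and that
Lemma~\ref{twofamilies} applies to each pair of them. If a point were
available for all three families, Theorem~\ref{parity} would produce a
line of $\PG(2,4)$ that $a\mapsto a^{-1}$ carries into a line. The last
step is to see that there is no such line.

\subsection{The Three Families}

\begin{lemma}\label{traces}
Let $i$ be an integer prime to $3$ and $j$ an integer prime to $7$. Then:
\begin{enumerate}
\item $T(1)=1$ and $T(\eta^i)=0$.
\item One of $T(\zeta^j)$ and $T(\zeta^{-j})$ is $0$, and the other is
$1$.
\item If $d=\eta^i\zeta^j$, then $T(d)T(d^{-1})\in\F_4\setminus\F_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $T(1)=1+1+1$ and
$T(\eta^i)=\eta^i(1+\omega^i+\omega^{2i})=0$.

The element $T(\zeta^j)=\zeta^j+\zeta^{4j}+\zeta^{2j}$ equals its own
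square, so it lies in $\F_2$. Moreover $T(\zeta^j)+T(\zeta^{-j})$ is the
sum of the six primitive seventh roots of unity, which is $1$. This is
(2).

For any $d\in K^*$ the conjugates of $d^3$ over $\F_4$ are $d^3$, $d^{12}$
and $d^{48}=d^{-15}$. Multiplying out therefore gives
$$T(d)T(d^{-1})=1+T(d^3)+T(d^{-3}) .$$
For $d=\eta^i\zeta^j$ the right side is
$1+\omega^iT(\zeta^{3j})+\omega^{-i}T(\zeta^{-3j})$. By (2) this equals
$1+\omega^i$ or $1+\omega^{-i}$, and both lie in $\F_4\setminus\F_2$.
\end{proof}

\begin{prop}\label{families}
Each $\B_i$ satisfies $(T)$, and any two of $\B_0,\B_1,\B_2$ satisfy the
hypothesis on $\B,\B'$ in Lemma~\ref{twofamilies}.
\end{prop}

\begin{proof}
The two pairings between $(a,a^{-1})$ and $(c,c^{-1})$ are $T(d)$ and
$T(d^{-1})$, where $d=a/c$. Within one family $d$ is a power of $\zeta$,
so parts (1) and (2) of Definition~\ref{defT} follow from parts (1) and
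(2) of Lemma~\ref{traces}.

Part (3) is bilinear, so we may take $x,y\in K$. The numbers $1,4,16$ are
distinct modulo $7$. Hence for $0\leq k,l\leq2$ the sum
$\sum_{j=0}^6\zeta^{j(4^l-4^k)}$ is $7=1$ if $k=l$, and is $0$ otherwise.
It follows that
$$\sum_{j=0}^6T(x\eta^{-i}\zeta^{-j})\,T(\eta^i\zeta^jy)
=\sum_{k=0}^2(x\eta^{-i})^{4^k}(\eta^iy)^{4^k}=T(xy) .$$

For members of two different families, $d=\eta^i\zeta^j$ with $i$ prime to
$3$. If $7$ divides $j$, both pairings vanish by Lemma~\ref{traces}(1). If
not, their product lies in $\F_4\setminus\F_2$ by Lemma~\ref{traces}(3).
\end{proof}

\begin{rem}
The tournament of each $\B_i$ is the Paley tournament on seven vertices.
The matrix $\big(T(\zeta^{j-l})\big)$ is the circulant idempotent of the
binary simplex code of length seven.
\end{rem}

\begin{lemma}\label{inverse}
If $a,c\in K$ are linearly independent over $\F_4$, then $a^{-1}$,
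$c^{-1}$ and $(a+c)^{-1}$ span $K$ over $\F_4$.
\end{lemma}

\begin{proof}
Multiplying by $ac(a+c)$ gives $ac+c^2$, $a^2+ac$ and $ac$, which have the
same span as $c^2$, $ac$ and $a^2$. These are independent because $a/c$
has degree $3$ over $\F_4$.
\end{proof}

\subsection{The Partial Ovoid and the Partial Spreads}

Choose $m\in F$ with $\tr(m)=1$. Since $q$ is a power of $4$ we have
$\tr(1)=0$, so $m\notin\F_2$. Put $r=1+m^{-1}$. Then $r\notin\F_2$, and
$1,r,r^2$ are distinct elements of $F^*$.

\begin{thm}\label{main}
Let $q$ be a power of $4$. The points $e$, $e'$ and
$$\big(t\,\eta^i\zeta^j,\ \ t^{-1}\eta^{-i}\zeta^{-j},\ \ r^i,\ \
r^{-i}\big),\qquad 0\leq i\leq2,\quad0\leq j\leq6,\quad t\in F^*,$$
form a maximal partial ovoid $\Ov$ of $Q^+(7,q)$ of size $21q-19$.
\end{thm}

\begin{proof}
The set $\Ov$ is the union of the three sets $\Ov(\B_i,r^i)$. For
$0\leq k<i\leq2$ the element
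$$\frac{r^k}{r^i+r^k}=\frac1{1+r^{i-k}}$$
is $m$ or $m^2$, so it has trace $1$. By Proposition~\ref{families} and
Lemmas~\ref{onefamily} and \ref{twofamilies}, $\Ov$ is a partial ovoid
with $21(q-1)+2$ points.

Suppose that $z=(x,y,u,v)$ is available for $\Ov$. Then
Theorem~\ref{parity} applies to each of the three families. Consider the
$\F_4$-subspaces
$$X=\{a\in K:\ip{x}{a}=0\},\qquad Y=\{a\in K:\ip{a}{y}=0\} .$$
Part (1) of that theorem gives $x\neq0$. As $K$ spans $L$, it follows that
$X\neq K$. Part (2) says that
\begin{equation}\label{swap}
a\in Y\quad\mbox{if and only if}\quad a^{-1}\in X
\end{equation}
for each of the $21$ elements $a=\eta^i\zeta^j$. These represent
$K^*/\F_4^*$, so (\ref{swap}) holds for every $a\in K^*$.

By part (3), $Y$ contains an element $a=\zeta^j$ and an element
$c=\eta\zeta^l$. They are independent over $\F_4$, and $a+c$ is a nonzero
element of $Y$. By (\ref{swap}), $X$ contains $a^{-1}$, $c^{-1}$ and
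$(a+c)^{-1}$. Lemma~\ref{inverse} then gives $X=K$, a contradiction. So no
point is available, and $\Ov$ is maximal.
\end{proof}

\begin{ex}
Let $q=4$ and $m=\omega$, so that $r=\omega$. Then $\Ov$ has $65=4^3+1$
points and is an ovoid. For $a=t\eta^i\zeta^j$ we have
$a^{21}=\omega^i$. Dividing the corresponding vector by $\omega^i$ and
putting $c=\omega^{-i}a$ gives $(c,c^{20},1,c^{21})$. Thus $\Ov$ is the
Desarguesian ovoid. For $q=16$ and $q=64$ it has $317$ and $1325$ points,
where an ovoid has $4097$ and $262145$.
\end{ex}

The passage to partial spreads is classical: it is triality, followed by a
hyperplane section and a projection (see \cite{kantor2}). We include a
proof in coordinates, using the correspondence between alternating and
symmetric matrices found in \cite{ccks}.

\begin{prop}\label{transfer}
For even $q$, the same numbers occur as the sizes of:
\begin{enumerate}
\item maximal partial ovoids of $Q^+(7,q)$;
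\item maximal partial spreads of $Q^+(7,q)$;
\item maximal partial spreads of $W(5,q)$;
\item maximal partial spreads of $Q(6,q)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Witt's theorem we may prescribe one member in each case. Write $x$ and
$y$ as column vectors in dual bases of $L$, so that
$\ip{x}{y}=x\cdot y$. The points of the quadric not orthogonal to $e'$ are
the points $(x,y,1,x\cdot y)$, and the value of $\beta$ on two of them is
$$\delta=(x+x')\cdot(y+y') .$$
Maximal partial ovoids containing $e'$ thus correspond to subsets of
$F^3\times F^3$ that are maximal subject to $\delta\neq0$ for all pairs of
distinct elements. Put
$$A(y)=\begin{pmatrix}0&y_3&y_2\\y_3&0&y_1\\y_2&y_1&0\end{pmatrix},\qquad
M(x,y)=\begin{pmatrix}0&x^{\mathsf t}\\x&A(y)\end{pmatrix},$$
and $S(x,y)=A(y)+xx^{\mathsf t}$.

For (2), use the quadratic form $(a,b)\mapsto a\cdot b$ on
$F^4\oplus F^4$. The totally singular solids disjoint from $0\oplus F^4$
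are the graphs of the alternating matrices, that is, of the matrices
$M(x,y)$. Two graphs are disjoint exactly when the difference of the
matrices is invertible. The Pfaffian of $M(x,y)+M(x',y')$ is $\delta$, so
we obtain the same subsets of $F^3\times F^3$.

For (3), use the alternating form $a\cdot b'+a'\cdot b$ on
$F^3\oplus F^3$. The totally isotropic planes disjoint from $0\oplus F^3$
are the graphs of the symmetric matrices. Each symmetric matrix is
$S(x,y)$ for a unique pair $(x,y)$, since its diagonal determines $x$. The
matrix $A(y)$ is singular with adjugate $yy^{\mathsf t}$, so
$\det S(x,y)=(x\cdot y)^2$. Furthermore
$$S(x,y)+S(x',y')=S(x+x',\;y+y'+x\times x') ,$$
and $(x+x')\cdot(x\times x')=0$. The determinant of this sum is therefore
$\delta^2$, and again we obtain the same subsets.

Finally, projection from the nucleus is an isomorphism of polar spaces
from $Q(6,q)$ to $W(5,q)$, which identifies (4) with (3).
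\end{proof}

\begin{cor}\label{order}
Let $q$ be a power of $4$. Each of $Q^+(7,q)$, $Q(6,q)$ and $W(5,q)$ has a
maximal partial spread of size $21q-19$. The common smallest size $\mu(q)$
in the four problems of Proposition~\ref{transfer} satisfies
$$q+1\leq\mu(q)\leq21q-19 .$$
\end{cor}

\begin{proof}
Only the lower bound remains. For fixed $(x',y')$, the equation $\delta=0$
has $q^5+q^3-q^2$ solutions $(x,y)$. Since
$(q-1)(q^5+q^3-q^2)<q^6$, a maximal partial ovoid containing $e'$ has at
least $q$ further points.
\end{proof}

The restriction on $q$ enters at two different places. Characteristic two
is needed for the parity argument of Theorem~\ref{parity}. The subfield
$\F_4$ is needed only to combine the families. Indeed, the calculations
for $\B_0$ apply unchanged to $L=\F_8\otimes_{\F_2}F$, so
Corollary~\ref{codimtwo} holds with seven conics for every even $q$. When
$q$ is an odd power of $2$, we do not know whether the resulting partial
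ovoid has a completion of linear size. Theorem~\ref{parity} also holds for
every odd $n$, and it would be interesting to find enough compatible
families to carry out the construction for $n\geq5$.

\end{document}
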